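# Quakes in the three-dimensional Edwards–Anderson spin glass: rigorous bounds on the overturned clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Record Dynamics ascribes spin-glass aging to quakes, which according to simulations overturn clusters of size proportional to $\ln t$. We study these clusters analytically in the 3D Gaussian Edwards–Anderson model with Waiting Time Method dynamics. At any fixed temperature, and uniformly in the system size, we prove that clusters of fewer than $c\,(T\ln t)^{3/2}$ spins flip reversibly up to an error $t^{-1/2+\varepsilon}$. The reported power-law decays of the thermoremanent magnetization and of the energy therefore cannot be carried, at long times, by clusters of logarithmic size. At low temperature and over a wide range of ages, we determine the size distribution of irreversible flips up to constants in the exponent. There the mean size is at least $c\,(T\ln t)^{3/2}$, with no assumption on the decay.

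## I. Introduction

A quenched spin glass keeps relaxing, ever more slowly, on all accessible time scales [1]. A standard probe of this aging is the thermoremanent magnetization (TRM), which decays once a field applied during a waiting time $t_{\rm w}$ is switched off. The decay has been used to estimate how many spins move together [2,3].

Record Dynamics (RD) [4] attributes the relaxation to *quakes*, irreversible events set off by record-sized fluctuations. For the 3D Edwards–Anderson (E-A) model, Sibani and Boettcher [5] and Sibani and Kirketerp [6] found numerically that quakes are log-Poisson distributed and overturn clusters whose mean size grows as $\ln t$. Ref. [6] also fits power laws $t^{-\lambda}$, with $\lambda=0.33\,T$ for the TRM and $\lambda=0.256$ for the energy at $T=0.5$.

Theory has said little about these clusters. Fisher and Huse [7] argued heuristically that barriers grow at most as the surface of a droplet, which suggests volumes of at least $(T\ln t)^{3/2}$. Montanari and Semerjian [8] proved that an equilibrium relaxation time is at most exponential in a static correlation volume. We know of no earlier proof concerning the clusters that actually flip during aging.

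We isolate the irreversible part of the cluster flips by subtracting from each flip its time reverse, and prove three results.

1. Clusters with a barrier below the record scale $T\ln t$ flip reversibly (Theorem 1).
2. At any temperature, a decay slower than $t^{-1/2+\varepsilon}$ is carried by clusters of more than $c\,(T\ln t)^{3/2}$ spins, overturned within times much shorter than the age (Theorem 2 and its corollary).
3. At low temperature, the irreversible flux in clusters of at most $n$ spins is $\exp[-\Theta((T\ln t)^2/n^{1/3})]$ over an explicit range of $n$ and $t$ (Theorem 3).

The results support the RD picture of sudden collective barrier crossings, and they exclude its logarithmic size law.

Several tools are borrowed. Bounding departures from equilibrium by entropy production goes back to Refs. [9,10]. The cluster exchange is Houdayer's [11], applied here to one system at two times. Paths of small cut-width are used as in Ref. [12], and weighted cuts of grids were studied in Ref. [13]. Rare ferromagnetic regions and their slow reversal are classical [14–16].

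Section II defines the model and the flux, Section III gives the results and proofs, and Section IV discusses their scope.

## II. Model and Protocol

The model has $N=L^3$ Ising spins on a periodic cubic lattice, $L\ge3$, with energy

$$E(\sigma)=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-H\sum_i\sigma_i$$

and independent standard Gaussian couplings. Write $\sigma^i$ for $\sigma$ with spin $i$ reversed. In the Waiting Time Method [17], spin $i$ flips at rate

$$r_i(\sigma)=e^{-[E(\sigma^i)-E(\sigma)]/2T}.$$

As in Ref. [6], the system is equilibrated at $T_0\ge T$ in a field $H\ge0$, quenched to $T$, and kept in the field for a time $t_{\rm w}\ge0$. We measure time from the removal of the field, so $H=0$ for $t>0$. The generator $\mathcal L$ is then reversible for the Gibbs measure $\pi$, and $\pi(\sigma)r_i(\sigma)=\sqrt{\pi(\sigma)\pi(\sigma^i)}$.

Take two non-overlapping time bins of length $u$. Draw $s$ uniformly from the earlier bin and $s'$ independently from the later one. A *cluster* is a connected component $D$ of the set $\{i:\sigma_i(s)\ne\sigma_i(s')\}$.

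Let $\eta$ be a spin pattern on $D$ and its nearest neighbors, and let $\eta^D$ be that pattern with $D$ reversed. Let $P(D,\eta)$ be the probability of seeing $\eta$ at time $s$ and $\eta^D$ at time $s'$. The *net flux* is

$$j(D,\eta)=\max\{P(D,\eta)-P(D,\eta^D),\,0\}.$$

These probabilities are taken at fixed couplings and fixed $\sigma(0)$, the configuration on which the gauge transformation of Ref. [6] is based. Our upper bounds hold equally for a random initial state. If that state is drawn from $\pi$, then $j$ vanishes identically.

For a class $\mathcal C$ of pairs $(D,\eta)$, put

$$F(\mathcal C)=\frac1N\sum_{(D,\eta)\in\mathcal C}|D|\,j(D,\eta),\qquad \Phi_n=\mathbb E\,F(|D|\le n),$$

where $\mathbb E$ averages over the couplings and $\sigma(0)$. Thus $\Phi_n$ is the fraction of spins irreversibly overturned in clusters of size at most $n$. The mean size of irreversibly overturned clusters is $\bar S=\mathbb E\sum|D|\,j\,/\,\mathbb E\sum j$. Splitting the denominator at size $n$ gives

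$$1/\bar S\le \Phi_n/\Phi_\infty+1/n. \tag{1}$$

The flux accounts exactly for the relaxation. Let $A$ be the magnetization, the energy, or the overlap $\sum_i\sigma_i(0)\sigma_i$. Distinct clusters share no bond, so $A(s)-A(s')$ is a sum of cluster terms $\delta A(D,\eta)$. Each term changes sign under $\eta\to\eta^D$. Hence

$$\langle A(s)-A(s')\rangle=\sum_{D,\eta}j(D,\eta)\,\delta A(D,\eta). \tag{2}$$

Below, $c$ and $C$ denote positive constants that never depend on $L$. We use the standard fact that at most $(6e)^{m-1}$ connected sets of $m$ sites contain a given site.

## III. Results

### A. Record barriers and reversibility

We use two measures of how hard a cluster is to flip.

* The *width* $W(D)$. List the sites of $D$ in some order, and sum $|J_{ij}|$ over the bonds joining the first $k$ sites to the rest of $D$. Maximize over $k$, then minimize over the order.
* The *barrier* $\Delta(D,\eta)$. Consider single-flip paths from $\eta$ to $\eta^D$ that change only spins in $D$. Take the highest energy on the path minus the larger of the two end energies, and minimize over paths.

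Set $K=N\ln2+(2/T)\sum_{\langle ij\rangle}|J_{ij}|$, so that $\pi(\sigma)\ge e^{-K}$ for every $\sigma$.

**Theorem 1.** *For any couplings, temperature and initial distribution, and any $n$ and $w$,*

$$F(|D|\le n,\ W\le w)\le n\,e^{2w/T}\sqrt{8K/Nu}, \tag{3}$$

$$F(|D|\le n,\ \Delta\le w)\le 12^n\,e^{w/2T}\sqrt{8K/Nu}. \tag{4}$$

By (4), clusters with at most $(\varepsilon/10)\ln u$ spins and barrier at most $(1-\varepsilon)T\ln u$ carry a flux $O(u^{-\varepsilon/4})$. Bound (3) has no factor exponential in $n$, which lets it reach sizes far beyond $\ln u$.

We treat the two configurations as a pair of replicas, $x=(\sigma,\tau)=(\sigma(s),\sigma(s'))$. Put $\Pi(x)=\pi(\sigma)\pi(\tau)$, and let $G(x)\Pi(x)$ be the law of $x$. A *step* $y\to y'$ flips one spin in one replica.

**Lemma 1.**

$$\sum_{y\to y'}\sqrt{\Pi(y)\Pi(y')}\,\Big(\sqrt{G(y')}-\sqrt{G(y)}\Big)^2\le\frac{4K}{u}.$$

*Proof.* Define $\mathcal D(\psi)=\sum_{\sigma,i}\pi(\sigma)r_i(\sigma)[\psi(\sigma^i)-\psi(\sigma)]^2$. Let $\pi\rho_s$ be the law at time $s$, and let $\kappa_v(\sigma,\tau)\pi(\tau)$ be the transition probability over a time $v$. The kernel $\kappa_v$ is symmetric, $\partial_s\rho_s=\mathcal L\rho_s$, and $\partial_v\kappa_v=\mathcal L\kappa_v$.

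The relative entropy $\sum\pi\rho_s\ln\rho_s$ lies in $[0,K]$. It decreases at a rate of at least $2\mathcal D(\sqrt{\rho_s})$, because $(a-a')\ln(a/a')\ge4(\sqrt a-\sqrt{a'})^2$. The same holds for $\kappa_v(\sigma,\cdot)$, so

$$\int_0^\infty\mathcal D(\sqrt{\rho_s})\,ds\le\frac K2,\qquad \int_0^\infty\mathcal D\big(\sqrt{\kappa_v(\sigma,\cdot)}\big)\,dv\le\frac K2. \tag{5}$$

At fixed times the density of the pair is $\rho_s(\sigma)\kappa_{s'-s}(\sigma,\tau)$. By (5), the steps in $\tau$ contribute at most $K/2$ after integration over $s'$.

For the steps in $\sigma$, fix $s'$ and abbreviate $\rho=\rho_s(\sigma)$ and $\kappa=\kappa_{s'-s}(\sigma,\tau)$. Let $\rho'$ and $\kappa'$ be their values at $\sigma^i$. The quantity $\Psi(s)=\sum_x\Pi\,\rho\,\kappa\ln\kappa$ is an average of relative entropies, so it lies in $[0,K]$. Since $\mathcal L$ is self-adjoint,

$$\frac{d\Psi}{ds}=\sum_{x,i}\Pi\,\rho\,r_i\Big[\kappa'\ln\frac{\kappa'}{\kappa}-\kappa'+\kappa\Big]\ge\sum_{x,i}\Pi\,\rho\,r_i\big(\sqrt{\kappa'}-\sqrt\kappa\big)^2 .$$

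Now use

$$\big(\sqrt{\rho'\kappa'}-\sqrt{\rho\kappa}\big)^2\le2\kappa'\big(\sqrt{\rho'}-\sqrt\rho\big)^2+2\rho\big(\sqrt{\kappa'}-\sqrt\kappa\big)^2$$

and $\sum_\tau\pi(\tau)\kappa'=1$. The steps in $\sigma$ then contribute at most $2\mathcal D(\sqrt{\rho_s})+2\,d\Psi/ds$, whose integral over $s$ is at most $3K$.

Finally, $(\sqrt a-\sqrt{a'})^2$ is jointly convex. Averaging the density over the two bins therefore gives at most $(K/2+3K)/u$. ∎

*Proof of Theorem 1.* For a cluster $D$ of $x$, let $x^D$ be the pair with $D$ reversed in both replicas. The energy changes of the two replicas cancel, so $\Pi(x^D)=\Pi(x)$. The map $(x,D)\mapsto(x^D,D)$ is an involution that exchanges $\eta$ and $\eta^D$, and it preserves both classes in the theorem.

Suppose that for each $(x,D)$ in the class we can join $x$ to $x^D$ by a path such that:

* the path has at most $\mathsf p$ steps;
* the total energy of the two replicas never exceeds its initial value by more than $U$;
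* no step is used by more than $\mathsf q$ pairs $(x,D)$.

Cauchy–Schwarz along each path and Lemma 1 give

$$\sum_{(x,D)}\Pi(x)\Big(\sqrt{G(x)}-\sqrt{G(x^D)}\Big)^2\le \mathsf{pq}\,e^{U/T}\,\frac{4K}{u}.$$

The clusters of $x$ are disjoint, so $\sum_{(x,D)}|D|\,\Pi(x)\big(\sqrt{G(x)}+\sqrt{G(x^D)}\big)^2\le4N$. A second use of Cauchy–Schwarz yields

$$F\le\frac1{2N}\sum_{(x,D)}|D|\,\Pi(x)\,|G(x)-G(x^D)|\le\Big(\frac{4n\,\mathsf{pq}\,e^{U/T}K}{Nu}\Big)^{1/2}. \tag{6}$$

*Bound (3).* Fix an optimal order for each $D$. Go through its sites in that order, flipping each site in both replicas, the energetically cheaper replica first.

Once a subset has been flipped in both replicas, the bonds leaving $D$ contribute no net energy change. Each bond joining the subset to the rest of $D$ contributes at most $4|J_{ij}|$. The energy halfway through a double flip is at most the mean of the energies before and after it. Thus $\mathsf p=2n$ and $U=4w$.

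One end of each step has the same disagreement set as $x$, namely the end at which the replicas disagree at the flipped site $i$. From that end we recover $D$ as the component containing $i$. We then recover the position of $i$ in the order, and hence $x$. So $\mathsf q=1$, and (6) gives (3).

*Bound (4).* Move the replica with the higher-energy pattern downhill along an optimal self-avoiding path. Then move the other replica uphill along the reversed path. The energy released in the first move is the amount absorbed in the second, so $U=w$ and $\mathsf p=2^{n+1}$.

Given a step, there are at most $17^n$ choices of $D$ and at most $2^n$ choices of $\sigma$ on $D$. These determine $x$, so $\mathsf q=34^n$. Since $n\,68^n\le144^n$, (6) gives (4). ∎

### B. Macroscopic relaxation

To turn widths into sizes, let $\|J\|_D^2$ be the sum of $J_{ij}^2$ over the bonds inside $D$.

**Lemma 2.** *Every set $D$ of $n$ sites has $W(D)\le81\,n^{1/6}\|J\|_D$.*

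*Proof.* We use induction on $n$, the case $n=1$ being trivial. For $n\ge2$, let $k=\lfloor(n/2)^{1/3}\rfloor\ge\frac12(n/2)^{1/3}$. Cut the torus with $\lceil L/k\rceil$ planes normal to each axis, leaving boxes of at most $k^3\le n/2$ sites.

A random translation of the planes cuts each bond with probability at most $2/k$. Since $D$ contains at most $3n$ bonds, some translation cuts inside $D$ a total weight of at most

$$(2/k)\sqrt{3n}\,\|J\|_D\le8.73\,n^{1/6}\|J\|_D .$$

List the boxes one after another, each in its own optimal order. Then

$$W(D)\le(8.73+81\cdot2^{-1/6})\,n^{1/6}\|J\|_D\le81\,n^{1/6}\|J\|_D.\qquad∎$$

**Theorem 2.** *Let $u>1$ and $b=T\ln u$. For each $\varepsilon\in(0,\frac12)$ there is a $c>0$ such that, for all $T$, all $L$, any preparation and $1\le n\le c\,b^{3/2}$,*

$$\Phi_n\le n\sqrt{8+40/T}\;u^{-1/2+\varepsilon}+\exp\!\big(-c\,b^2/n^{1/3}\big). \tag{7}$$

*Proof.* Take $w=\varepsilon b/2$. Since $\mathbb EK/N\le1+5/T$, bound (3) gives the first term for the clusters of width at most $w$.

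The remaining flux through any site is at most one. By Lemma 2, it vanishes unless the site lies in a connected set $D$ with $|D|\le n$ and $\|J\|_D^2>y$, where $y=w^2/(81^2n^{1/3})$. As $\mathbb E\,e^{J_{ij}^2/4}=\sqrt2$, this event has probability at most

$$\sum_{m\le n}(6e)^m2^{3m/2}e^{-y/4}\le e^{4n-y/4}.$$

For $n\le c\,b^{3/2}$ with $c$ small enough, $4n\le y/8$. ∎

Now divide $[t,2t]$ into bins of length $u=t/\lceil t^{1-\theta}\rceil$, and add one further bin starting at $2t$. Summing (2) over consecutive bins gives the total relaxation from the first bin to the last.

**Corollary.** *Fix $T>0$, $0<\lambda<\frac12$ and $\frac23(1+\lambda)<\theta\le1$. There are $c,\gamma>0$ such that clusters of at most $c\,(T\ln t)^{3/2}$ spins contribute $O(t^{-\lambda-\gamma})$ to this total. This holds uniformly in $L$ for the mean magnetization, energy and autocorrelation per spin.*

*Proof.* Take $n=c\,b^{3/2}$ in (7). The second term decays faster than any power of $u$, so $\Phi_n=O(u^{-1/2+2\varepsilon})$.

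For the magnetization and the overlap, $|\delta A|\le2|D|$. The contribution of one pair of bins is therefore at most $2\Phi_n$.

For the energy, $|\delta A|\le2\sum_{i\in D}h_i$ with $h_i=\sum_j|J_{ij}|$. The flux through a site is at most one and $h_i$ has all moments. Hölder's inequality then bounds the contribution by $C_\varepsilon\Phi_n^{1-\varepsilon}$.

There are $O(t^{1-\theta})$ pairs of bins, so the sum is $O(t^{1-3\theta/2+3\varepsilon})$. Since $1-3\theta/2<-\lambda$, a small $\varepsilon$ gives the claim. ∎

Suppose an observable approaches its limit as $t^{-\lambda}$. Its total relaxation over $[t,2t]$ is then of order $t^{-\lambda}$, and small clusters supply a vanishing fraction of it. The exponents quoted from Ref. [6] are all below $\frac12$, and at $T=0.5$ the choice $\theta=0.85$ covers both the TRM and the energy.

If those power laws persist, the decay is carried by clusters of more than $c\,(T\ln t)^{3/2}$ spins, each overturned within a time $2t^{0.85}\ll t$. For $\theta=1$, a TRM decay of this form gives $\Phi_\infty\ge c\,t^{-\lambda}$, and (1) gives

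$$\bar S\ge c\,(T\ln t)^{3/2}.$$

Power-law relaxation with these exponents and logarithmic growth of the clusters that carry it are thus incompatible.

### C. Cluster sizes at low temperature

At low temperature we need no assumption on the decay. Take the bins $[t,2t]$ and $[2t,3t]$, and put $b=T\ln t$.

**Theorem 3.** *There are absolute constants $T_1,c,C>0$ with the following property. Let $T\le T_1$, $\ln^2(1/T)\le b\le c\,T^{-2}$ and $L\ge3\sqrt b$, with any $T_0\ge T$, $H\ge0$ and $t_{\rm w}\ge0$. Then*

$$\exp\!\big(-C\,b^2/n^{1/3}\big)\le\Phi_n\le\exp\!\big(-c\,b^2/n^{1/3}\big) \tag{8}$$

*for $\max\{8,(Tb)^3\}\le n\le c\,b^{3/2}$. The lower bound holds for all $8\le n\le b^{3/2}$. Moreover,*

$$\bar S\ge c\,(T\ln t)^{3/2}, \tag{9}$$

*even if the mean is restricted to clusters of at most $b^{3/2}$ spins.*

The lower bound comes from regions tuned to flip at age $t$. We first show that such tuning is robust.

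**Lemma 3.** *For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If two energy functions of any finite spin system differ everywhere by at most $\delta T$, then their probabilities $p(s)$ of being at the starting configuration differ by at most $\varepsilon$ after averaging over $[t,2t]$ or $[2t,3t]$, for any $t$.*

*Proof.* For the start $\sigma_*$, the variational formula for the resolvent reads

$$R(z)=\int_0^\infty e^{-zs}p(s)\,ds=\pi(\sigma_*)\Big/\min_{\psi(\sigma_*)=1}\Big[z\sum\pi\psi^2+\tfrac12\mathcal D(\psi)\Big].$$

The normalization of $\pi$ cancels, and every unnormalized weight changes by a factor between $e^{-\delta}$ and $e^{\delta}$. Since $zR(z)\le1$, each integral $\int_0^\infty e^{-kv}p(tv)\,dv$ with $k\ge1$ changes by at most $e^{2\delta}-1$.

By Weierstrass' theorem in the variable $e^{-v}$, the indicators of $[1,2]$ and $[2,3]$ lie within $\varepsilon/2$ in $L^1(0,\infty)$ of fixed finite combinations of the functions $e^{-kv}$. As $0\le p\le1$, a small enough $\delta$ suffices. ∎

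*Proof of Theorem 3.* Steps 1–4 prove the lower bound for all $b$ between $\ln^2(1/T)$ and $T^{-2}$. Put $\ell=\lfloor n^{1/3}\rfloor$ and $V=\ell^3$, so that $2\le\ell\le\sqrt b\le1/T$. Terms $o(1)$ vanish as $T\to0$, uniformly in the other parameters.

**Step 1: an isolated cube.** Consider a cube of side $\ell$ with free boundaries and couplings in $[g,2g]$, where $g\ge g_-=b/(24\ell^2)\ge1/24$. Start it in the all-up state $\oplus$. Let $p(s)$ and $q(s)$ be the probabilities of $\oplus$ and of the all-down state $\ominus$ at time $s$, and put $m=p-q$.

At most $2(3V)^k$ configurations have $k$ broken bonds, and each has weight at most $e^{-2gk/T}\pi(\oplus)$. For small $T$ we have $3V\le e^{g/T}$, so

$$\pi(\text{at least }k\text{ broken bonds})\le4\pi(\oplus)\,e^{-gk/T}. \tag{10}$$

By reversibility, the law of the cube at any time is at most $\pi/\pi(\oplus)$. Hence $p+q=1-o(1)$ at all times.

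*Strong couplings.* Let $g\ge g_+=2b/\ell^2$. To reach $\ominus$, the cube must jump from positive to non-positive magnetization $M$, and $|M|\le2$ at both ends of that jump.

Such configurations have at least $\ell^2$ broken bonds. To see this, join each up site to each down site by a path that adjusts the three coordinates in turn. At most $\ell^4/4$ of these paths cross a given bond in a given direction. The number of broken bonds is therefore at least $(\ell^6-M^2)/\ell^4>\ell^2-1$.

By (10), such jumps occur at a mean rate of at most $4Ve^{-g\ell^2/T}\le4V/t^2$. Thus $p(s)=1-o(1)$ for $s\le3t$.

*Weak couplings.* Let $g=g_-$. Flipping the spins in lexicographic order never breaks more than $3\ell^2$ bonds, so it costs at most $12g\ell^2=b/2$.

Put $\chi=1_\oplus-1_\ominus$ and $\psi=e^{s\mathcal L}\chi$. Then $\psi(\oplus)=-\psi(\ominus)=m(s)$, and the spectral theorem gives $\mathcal D(\psi)\le\pi(\oplus)/s$. Cauchy–Schwarz along the lexicographic path gives $4m(s)^2\le V\sqrt t/s$. Thus $p(s)=\frac12+o(1)$ for $s\ge t$.

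**Step 2: tuning.** Let $\bar p$ be the average of $p$ over $[t,2t]$. At fixed ratios of the couplings, $\bar p$ is continuous in $g$. By Step 1 it equals $3/4$ at some $g\in(g_-,g_+)$. Call the cube *tuned* if $0.7\le\bar p\le0.8$.

By spin-reversal symmetry, the probability of going from $\oplus$ at time $s$ to $\ominus$ at time $s'$, minus that of the reverse event, is $m(s)\,q(s'-s)$.

The function $m(s)=\langle\chi,e^{s\mathcal L}\chi\rangle_\pi/\langle\chi,\chi\rangle_\pi$ is a mixture of decaying exponentials. It is therefore positive and decreasing, and $m(2t)\ge m(t)^2$.

For a tuned cube, the average of $m$ over $[t,2t]$ lies in $[0.4,0.61]$, so $m(t)\ge0.4$ and $m(2t)\le0.61$. It follows that $m(s)\ge0.16$ for $s\le2t$. For $v\ge t$ we get $m(v)\le\sqrt{0.61}$, and hence $q(v)\ge0.1$. Since $s'-s\ge t$ with probability $\frac12$, the net flux of a tuned cube is at least $0.008$.

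**Step 3: embedding in the spin glass.** Take a tuned cube $Q$. Attach to each of its faces a cube of the same size with couplings in $[g_+,2g_+]$. Require $|J_{ij}|\le\delta T/(6\ell^2)$ on every bond leaving any of the seven cubes. Suppose that all seven are in state $\oplus$ at time $0$. Everything outside them is arbitrary.

For each cube, let $X$ be its true evolution and $X^0$ its isolated evolution. Let $X^\pm$ be the evolutions in which each outgoing bond is replaced by a constant field $\pm|J_{ij}|$. The rate of an upward flip increases with the local field, the rate of a downward flip decreases with it, and the internal couplings are positive. The standard monotone coupling [18] therefore gives

$$X^-\le X\le X^+,\qquad X^-\le X^0\le X^+ .$$

The energies of $X^\pm$ differ from that of $X^0$ by at most $\delta T$. By (10), both $X^\pm$ are in a uniform state with probability $1-o(1)$. Lemma 3 then gives, at the random time $s$ or $s'$,

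$$\Pr(X^-\ne X^+)\le\Pr(X^+=\oplus)-\Pr(X^-=\oplus)+o(1)\le2\varepsilon+o(1).$$

So, except with probability $28\varepsilon+o(1)$, all seven cubes agree with their isolated copies at both times, and the six outer cubes are still in state $\oplus$. The outer cubes contain every neighbor of $Q$. For the all-up pattern $\eta$ and a small fixed $\varepsilon$, we obtain

$$j(Q,\eta)\ge0.008-56\varepsilon-o(1)\ge0.004 .$$

**Step 4: probability of the construction.** Write the $B\le3V$ couplings of $Q$ as $g\,(1,y_2,\dots,y_B)$ with each $y_k\in[1,2]$. Changing $g$ by $\delta T/(6V)$ changes the energy by at most $\delta T$. By Step 2 and Lemma 3, for every $y$ the cube is tuned for $g$ in an interval of that length inside $[g_-,g_++1]$.

The Jacobian $g^{B-1}$ is at least $24^{-3V}$. Since $g_+\ge2$, the Gaussian density is at least $e^{-CVg_+^2}$. The outer cubes cost another factor $e^{-CVg_+^2}$. The weak bonds, at most $42\ell^2$ in number, cost $e^{-C\ell^2\ln(\ell/T)}$.

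Now $Vg_+^2=4b^2/\ell$, and $\ell^2\ln(\ell/T)\le2\ell^2\sqrt b\le2b^2/\ell$. The couplings are therefore as required with probability at least $e^{-Cb^2/\ell}$.

It remains to produce the initial state. Given the outside spins, the all-up state of the seven cubes minimizes the energy to within $14\delta T$. At the quench its probability is thus at least $e^{-14\delta}2^{-7V}$.

During the waiting time $H\ge0$, so the cubes dominate seven independent copies of $X^-$. A reversible chain is found at its starting point with at least its stationary probability, which here exceeds $1/3$. The required $\sigma(0)$ therefore has probability at least $e^{-CV}\ge e^{-Cb^2/\ell}$.

Summing over the $N$ translates of $Q$, and using $\ell\ge n^{1/3}/2$, proves the lower bound in (8).

**Step 5: upper bound and mean size.** Apply (7) with $\varepsilon=1/4$. For small $T$ its first term is at most $t^{-1/8}=e^{-b/8T}$. This is at most $e^{-b^2/8n^{1/3}}$ when $n\ge(Tb)^3$, which proves the upper bound in (8).

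For (9), take $n_0=a\,b^{3/2}$ with $a$ small. If $b\le a\,T^{-2}$, then (7) and the lower bound give

$$\Phi_{n_0}\le e^{-b^{3/2}/8\sqrt a}+e^{-c\,a^{-1/3}b^{3/2}},\qquad \Phi_{b^{3/2}}\ge e^{-Cb^{3/2}},$$

with $c$ and $C$ independent of $a$. For a small enough fixed $a$, the ratio $\Phi_{n_0}/\Phi_{b^{3/2}}$ is at most $2e^{-b^{3/2}}\le1/n_0$. Equation (1), or its version restricted to sizes at most $b^{3/2}$, then gives $\bar S\ge n_0/2$. ∎

The restricted form of (9) shows that the large mean size is not produced by percolating thermal clusters. Equation (8) shows that the second term of (7) is optimal up to its constant. It also shows that quakes of bounded size cannot have an age-independent logarithmic rate: for fixed $n\ge8$ and $\ln^2(1/T)\le b\le1/T$, their flux falls as $e^{-\Theta(b^2)}$.

## IV. Summary and Conclusions

We have given a threshold-free definition of the irreversible cluster flips in an aging spin glass and bounded them directly from the E-A Hamiltonian. Flips over barriers below the record scale cancel against their reverses. Any relaxation slower than $t^{-1/2+\varepsilon}$ must come from large clusters that turn over in a time short compared with the age. Both statements agree with the RD notion of a quake.

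The size law proposed in Refs. [5,6] does not survive. The clusters that carry such relaxation contain at least $c\,(T\ln t)^{3/2}$ spins, which outgrows any multiple of $\ln t$. For the same reason, the flipping time of these clusters cannot grow exponentially with their size $n$, as suggested in Ref. [5]. Outside rare regions, flips of size $n$ are already reversible on the time scale $\exp(Cn^{2/3}/T)$.

The results have three limits.

* At fixed $T$ and $t\to\infty$, the bound on the mean size assumes a slow decay such as the one reported in Ref. [6]. It is unconditional in the range of Theorem 3, where the lower bounds refer to the flux at fixed $\sigma(0)$.
* The constants are too crude for comparison with data at $L=20$. The sizes measured in Refs. [5,6] are also taken at detected event times, without subtracting reverse flips. Our results restrict the extrapolation and interpretation of those fits and leave the data themselves undisputed.
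* We have not derived the Poisson statistics of the quake times, and typical quakes may be much larger than our bound.
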